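# Ghost-free localization of the gravitino field on $f(R)$-thick branes

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we classify the Yukawa, derivative and vector couplings that localize a five-dimensional gravitino field on a flat thick brane without a ghost. We do not impose the usual condition $\Psi_z=0$, which in general discards a physical spin-1/2 sector. Apart from couplings with infinite propagation speed, a model with a normalizable massless gravitino is ghost-free if and only if it has a chiral gauge symmetry and obeys one differential inequality. For an analytic Yukawa coupling, localization therefore always produces either a ghost or infinitely many massless Weyl fermions. The localizing models of Zhou, Du, Yu and Liu on $f(R)$-thick branes are all of the first kind. We then find all couplings in this class that are free of these defects. For each warp factor and each Kaluza-Klein (KK) superpotential they form a one-parameter family, with a unique reflection-symmetric member on a symmetric brane. The complete spectrum of that member is the spin-3/2 tower together with exactly one massless Weyl fermion, whose chirality is opposite to that of the gravitino. This coupling also localizes the gravitino on the pure geometric $f(R)$-thick branes.

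## 1 Introduction

In braneworld models the observed universe is a defect in a spacetime with extra dimensions [1]. A warped extra dimension may be infinite [2], and the brane may be a smooth, thick configuration of scalar fields or of the geometry itself [3,4]. Each bulk field then needs a normalizable zero mode to be seen as a four-dimensional massless particle. Its massive KK modes and resonances carry information about the bulk.

The gravitino is harder to treat than a Dirac fermion because its equations contain constraints. Its localization on thin branes was studied in Refs. [5,6]. Zhou, Du, Yu and Liu [7] considered the $f(R)$-thick branes of Refs. [4,8]. They introduced a Yukawa coupling, set $\Psi_z=0$, and obtained KK equations of the Dirac type. They found zero modes, resonances and bound states on branes made of scalar fields, but no localization on pure geometric branes. They left open whether the derivative coupling known for Dirac fermions [9] can be used for the gravitino. The same action and the same condition have since been applied in $f(R,Q,P)$ gravity [10].

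The condition $\Psi_z=0$ is a gauge choice only if there is a gauge symmetry. Supergravity provides one, both on a slice of $AdS_5$ [11] and on smooth BPS walls [12]. Without it, a spin-3/2 field may have negative norms [13] or propagate acausally [14]. These problems have been analysed on gravitational and electromagnetic backgrounds [15]. The closest work to ours concerns cosmology, where the norm and the speed of the helicity-1/2 mode are known for a time-dependent mass [16,17]. A different kind of obstruction to localization, based on back-reaction, is discussed in Ref. [18]. To our knowledge, it has not been determined when a localized gravitino on a thick brane is compatible with a positive norm.

In this study, we answer that question for an arbitrary bounded warp factor and three arbitrary coupling functions. We never use the gravitational field equations, so the results hold for every $f(R)$, including general relativity. Two of our tools are classical: an integration by parts of the Witten-Nester type [19] and a Riccati comparison argument [20]. The new results are the classification, the no-go theorem for Yukawa localization, and the consistent model with its complete spectrum.

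The paper is arranged as follows. Section 2 derives the full field equations and the norm. Section 3 proves the classification, which is stated as a theorem at its end. Section 4 applies it to three types of $f(R)$-thick branes. Section 5 contains the discussion and conclusion.

## 2 Gravitino field on thick branes without a gauge condition

We take the line element

$$ds^2=e^{2A}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2=e^{2A}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\right).\tag{1}$$

Here $y\in\mathbb R$, and $A$ is smooth and bounded above, so $z$ also covers $\mathbb R$. A prime denotes $\partial_z$ and a subscript $y$ denotes $\partial_y$.

The signature is mostly plus. The flat matrix $\gamma^0$ is anti-Hermitian, while $\gamma^i$ ($i=1,2,3$) and $\gamma^z=\gamma_5$ are Hermitian. We set $\Gamma^M=e^{-A}\gamma^M$, $\bar\Psi=i\Psi^\dagger\gamma^0$ and $\hat\partial=\gamma^\mu\partial_\mu$. Antisymmetrized products have weight one, and right-handed means $\gamma_5=+1$.

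On this fixed background we consider the action

$$\begin{aligned}S=-\int d^5x\sqrt{-g}\;\bar\Psi_M\Big[&\Gamma^{MNP}D_N-\mathcal M\,\Gamma^{MP}+(\partial_NG)\,\Gamma^{MNP}\gamma_5\\&+\tfrac32\left(\Gamma^M\partial^P\Omega-\Gamma^P\partial^M\Omega\right)\Big]\Psi_P .\end{aligned}\tag{2}$$

The couplings $\mathcal M$, $G$ and $\Omega$ are smooth real functions of the extra coordinate. They may be built from the background scalars or from the curvature. The action of Ref. [7] has $\mathcal M=\eta F(\phi)$ and $G=\Omega=0$. The $G$ term is the analogue of the derivative coupling of Ref. [9]. The vector coupling $\Omega$ contributes only terms containing $\Psi_z$, so it is invisible when $\Psi_z=0$. We call a model reflection-symmetric if $A,G,\Omega$ are even and $\mathcal M$ is odd.

Put $\Psi_M=e^{-A}\psi_M$ and $\zeta=\gamma_5\psi_z$, and define

$$W=e^A\mathcal M+G',\qquad U=\tfrac23e^A\mathcal M+(A-\Omega)'\gamma_5,\qquad Q=\gamma_5\partial_z+W .\tag{3}$$

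Let $u_R$ and $u_L$ be the values of $U$ on right- and left-handed spinors. Any three smooth functions $W,u_R,u_L$ arise in this way. Let $\tilde U$ be $U$ with $u_R$ and $u_L$ exchanged, and let $Q^\dagger=-\gamma_5\partial_z+W$. We will repeatedly use

$$U\gamma^\mu=\gamma^\mu\tilde U,\qquad Q\gamma^\mu=\gamma^\mu Q^\dagger,\qquad \gamma^{\lambda\mu\nu}\gamma_\nu=2\gamma^{\lambda\mu},\qquad\gamma^{\lambda\mu}\gamma_\mu=3\gamma^\lambda .$$

The Christoffel symbols drop out of Eq. (2) by antisymmetry, which leaves $D_\mu=\partial_\mu+\frac12A'\gamma_\mu\gamma_5$ and $D_z=\partial_z$. In the $M=\lambda$ equation, the terms $A'\psi_\nu$ from the spin connection and from the rescaling cancel. The field equations are

$$E^\lambda\equiv\gamma^{\lambda\mu\nu}\partial_\mu\psi_\nu-\gamma^{\lambda\nu}Q\psi_\nu+\gamma^{\lambda\mu}\partial_\mu\zeta-\tfrac32\gamma^\lambda U\zeta=0,\tag{4a}$$

$$\gamma_5E^z\equiv\gamma^{\mu\nu}\partial_\mu\psi_\nu-\tfrac32\gamma^\nu U\psi_\nu=0 .\tag{4b}$$

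Equivalently, $E^M=\gamma^{MNP}\mathcal D_N\psi_P$ with

$$\mathcal D_\mu=\partial_\mu+\tfrac12\gamma_\mu U,\qquad\mathcal D_z=\gamma_5(Q-U).\tag{5}$$

### 2.1 The spin-3/2 and spin-1/2 modes

First, take $\zeta=0$ and $\gamma^\mu\psi_\mu=\partial^\mu\psi_\mu=0$. Equations (4) reduce to $(\hat\partial+Q)\psi_\mu=0$. The chiral KK profiles of mass $m$ therefore obey

$$H_{R,L}\,\chi^{R,L}=m^2\chi^{R,L},\qquad H_R=-\partial_z^2+W^2-W',\qquad H_L=-\partial_z^2+W^2+W' .\tag{6}$$

These are the equations of Ref. [7], and they do not involve $U$. As in that work, we say that the gravitino is *localized* if one of the zero modes $e^{\mp\int Wdz}$ is square integrable.

Reversing the signs of all $\gamma^M$, $W$ and $U$ preserves the field equations and exchanges the chiralities. We may thus assume that the localized mode is right-handed:

$$\chi'=-W\chi,\qquad\chi>0,\qquad\int_{-\infty}^\infty\chi^2dz=1 .\tag{7}$$

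Next, insert $\psi_M=\mathcal D_M\epsilon$ into Eqs. (4). All terms with $\partial_\mu\epsilon$ cancel, and we obtain

$$E^\lambda=-\tfrac32\gamma^\lambda B\epsilon,\qquad\gamma_5E^z=-3u_Lu_R\,\epsilon,\qquad B=Q^\dagger U+UQ-U^2 .\tag{8}$$

The operator $B$ contains no derivative. Its chiral values are

$$B_R=2Wu_R-u_R^2-u_R',\qquad B_L=2Wu_L-u_L^2+u_L' .\tag{9}$$

Hence $\delta\psi_M=\mathcal D_M\epsilon$ is a symmetry for arbitrary $\epsilon$ exactly when $B\equiv0$ and $u_Lu_R\equiv0$.

Finally, the field $\psi_\mu=\gamma_\mu\rho$, $\zeta=-2\rho$ gives $E^\lambda=-3\gamma^\lambda(Q^\dagger-U)\rho$ and $\gamma_5E^z=3\hat\partial\rho-6\tilde U\rho$. Adding this to Eq. (8), we see that

$$\psi_\mu=\mathcal D_\mu\epsilon+\gamma_\mu\rho,\qquad\zeta=(Q-U)\epsilon-2\rho\tag{10}$$

solves all the field equations if and only if

$$B\epsilon=-2(Q^\dagger-U)\rho,\qquad\hat\partial\rho=2\tilde U\rho+u_Lu_R\,\epsilon .\tag{11}$$

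These spin-1/2 modes are missed by Eq. (6).

Eliminating $\epsilon$ gives an equation for $\rho$ with principal part $B\hat\partial-2u_Lu_R\gamma_5\partial_z$. The square of its symbol at a covector $n_M$ is $B_LB_R\,n^\mu n_\mu+4u_L^2u_R^2n_z^2$. The speed along the extra dimension is therefore given by

$$c^2=\frac{4u_L^2u_R^2}{B_LB_R}.\tag{12}$$

We call a coupling *instantaneous* if $B_LB_R=0$ and $u_Lu_R\ne0$ throughout some open interval. The speed is then infinite and the surfaces $t=\mathrm{const}$ are characteristic. This is an extreme form of the acausality of Ref. [14].

### 2.2 The norm

Let $I,J$ run over $1,2,3,z$. The time-derivative term of the action defines the conserved Hermitian form

$$N(\Phi,\psi)=-\int d^3x\,dz\;\Phi_I^\dagger\gamma^{IJ}\psi_J .$$

Its diagonal value is

$$N(\psi)=\int d^3x\,dz\left[\psi_i^\dagger\psi_i-|\gamma^i\psi_i|^2-2\,\mathrm{Re}\,(\gamma^i\psi_i)^\dagger\zeta\right].\tag{13}$$

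This form gives the canonical anticommutator, so it must be non-negative [13,17]. The overall sign of the action has been chosen to make it positive on the helicity-3/2 modes.

The equation $E^0=\gamma^0C=0$ is a constraint on the initial data, where

$$C(\psi)=\gamma^{ij}\partial_i\psi_j-Q^\dagger\gamma^j\psi_j+\gamma^i\partial_i\zeta-\tfrac32U\zeta .\tag{14}$$

Let $\epsilon$ have compact support in $z$. After integration by parts, the index pairs $(i,j)$, $(i,z)$ and $(z,j)$ contribute to $N(\mathcal D\epsilon,\psi)$ the integrands

$$\epsilon^\dagger(\gamma^{ij}\partial_i-U\gamma^j)\psi_j,\qquad\epsilon^\dagger(\gamma^i\partial_i-\tfrac32U)\zeta,\qquad-\epsilon^\dagger(Q^\dagger-U)\gamma^j\psi_j .$$

Their sum gives $N(\mathcal D\epsilon,\psi)=\int\epsilon^\dagger C(\psi)$. Equation (8) gives $C(\mathcal D\epsilon)=-\frac32B\epsilon$. Expanding $N(\psi-\mathcal D\epsilon)$, we find for every such $\epsilon$

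$$C(\psi)=0\quad\Longrightarrow\quad N(\psi)=N(\psi-\mathcal D\epsilon)+\tfrac32\int d^3x\,dz\;\epsilon^\dagger B\epsilon .\tag{15}$$

For the modes (10), the integrand of $N(\psi-\mathcal D\epsilon)$ is $(3-9+12)|\rho|^2$. Thus

$$N(\psi)=\int d^3x\,dz\left(6|\rho|^2+\tfrac32\,\epsilon^\dagger B\epsilon\right).\tag{16}$$

We use the following terms.

* Initial data are *admissible* if they satisfy all constraints, including those generated by time differentiation. Precisely, they extend to a formal power series in $t$ that solves Eqs. (4), with coefficients that are smooth, rapidly decreasing in $x^i$ and compactly supported in $z$.
* A model has a *ghost* if some admissible data have $N<0$.
* A *massless mode* is a solution $e^{ip\cdot x}h_M(z)$ with $p\neq0$ null and $h_M$ smooth and square integrable. We count these at fixed $p$, modulo solutions of the form $\mathcal D_M\epsilon$.
* A model is *viable* if it is not instantaneous, has no ghost, and has finitely many massless modes.

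## 3 Localization of the gravitino field with coupling terms on thick branes

Throughout this section we assume Eq. (7) and exclude instantaneous couplings.

### 3.1 Conditions for the absence of ghosts

**Step 1: if $B_R<0$ somewhere, there is a ghost.** Let $B_R<0$ on an open interval $J$. At $t=0$ choose

$$\rho=\beta(x)\,h(z)e^{i\omega z},\qquad\epsilon=-2B_R^{-1}(Q^\dagger-U)\rho,$$

where $\beta\ne0$ is a rapidly decreasing right-handed spinor and $0\neq h\in C_c^\infty(J)$. We check that the data (10) are admissible.

If $B_L\not\equiv0$ on $J$, shrink $J$ until $B_L$ has no zero there. The first of Eqs. (11) then fixes $\epsilon$ in terms of $\rho$. The second determines all time derivatives of $\rho$ recursively, and each is supported in $\operatorname{supp}h$.

If $B_L\equiv0$ on $J$, then $u_Lu_R\equiv0$ there, because the coupling is not instantaneous. Since $B_R\neq0$, the function $u_R$ cannot vanish on a subinterval. Hence $u_L\equiv0$ on $J$. Evolving $\beta$ by $\hat\partial\beta=0$ now gives an exact solution of Eqs. (11).

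In both cases Eq. (16) yields

$$N=6\int d^3x\,|\beta|^2\int dz\left[|h|^2+\frac{|h'+(i\omega-W+u_R)h|^2}{B_R}\right].$$

This is negative for large $\omega$.

**Step 2: if $u_R\not\equiv0$, then $B_R<0$ somewhere.** This is where localization enters. Put $g=-u_R\chi^2$. Equations (7) and (9) give

$$g'=B_R\chi^2+\frac{g^2}{\chi^2}.\tag{17}$$

Suppose $g(z_0)>0$, and set $\ell=g(z_0)^{-1/2}$. If $B_R\ge0$ on $[z_0,z_0+\ell]$, then $g$ stays positive there and $(-1/g)'\ge\chi^{-2}$. By the Cauchy-Schwarz inequality,

$$\ell^2>\frac1{g(z_0)}-\frac1{g(z_0+\ell)}\ge\int_{z_0}^{z_0+\ell}\frac{dz}{\chi^2}\ge\frac{\ell^2}{\int_{z_0}^{z_0+\ell}\chi^2dz}\ge\ell^2 ,$$

which is impossible. If $g(z_0)<0$, the same argument applies to the left of $z_0$.

Thus $B_R$ is negative within a distance $|u_R(z_0)|^{-1/2}/\chi(z_0)$ of any point where $u_R\ne0$. This step uses only Eq. (7). Steps 1 and 2 show that a ghost-free model has $u_R\equiv0$.

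**Step 3: if $u_R\equiv0$ and $B_L<0$ somewhere, there is a ghost.** When $u_R\equiv0$, Eqs. (11) have the exact left-handed solutions

$$\rho=\beta_L(x)h(z),\qquad\hat\partial\beta_L=0,\qquad\epsilon=-2\beta_L\,\frac{h'+(W-u_L)h}{B_L}.\tag{18}$$

Here $h$ is any smooth function with compact support in the set $B_L\ne0$. If $h$ oscillates rapidly and is supported where $B_L<0$, the norm (16) is negative, as in Step 1.

**Step 4: if $u_R\equiv0$ and $B_L\ge0$, there is no ghost.** Take any data with $C(\psi)=0$ and Fourier transform in $x^i$. Equation (15) holds separately at each momentum $\boldsymbol\kappa$. We have

$$\left(i\gamma^j\kappa_j+\tfrac32U\right)\left(-i\gamma^j\kappa_j+\tfrac32\tilde U\right)=\kappa^2+\tfrac94u_Lu_R=\kappa^2 .\tag{19}$$

For $\boldsymbol\kappa\ne0$ we can therefore solve $\gamma^i\mathcal D_i\epsilon=\gamma^i\psi_i$ algebraically, and $\epsilon$ has compact support in $z$. The remainder $\Phi=\psi-\mathcal D\epsilon$ obeys $\gamma^i\Phi_i=0$. Equations (13) and (15) then give

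$$N_{\boldsymbol\kappa}(\psi)=\int dz\left(\Phi_i^\dagger\Phi_i+\tfrac32B_L|\epsilon_L|^2\right)\ge0 .$$

Integrating over $\boldsymbol\kappa$ proves the claim.

We conclude that the model is ghost-free if and only if

$$u_R\equiv0\qquad\text{and}\qquad B_L=u_L'+2Wu_L-u_L^2\ge0 .\tag{20}$$

By Eq. (8), the first condition makes $\delta\psi_M=\mathcal D_M\epsilon_R$ a gauge symmetry for every right-handed $\epsilon_R(x,z)$. Conversely, that symmetry requires $B_R\equiv0$, and hence $u_R\equiv0$ by Step 2.

### 3.2 Massless modes of the ghost-free models

#### 3.2.1 Case I: $B_L\not\equiv0$

Here $B_L>0$ on some interval. Equation (18) with a plane wave $\beta_L$ gives a massless mode of positive norm for every profile $h$ supported in that interval.

These modes are not pure gauge. Indeed, $[\mathcal D_\mu,\mathcal D_\nu]=\frac12u_Lu_R\gamma_{\mu\nu}=0$, so $\mathcal D_\mu\psi_\nu-\mathcal D_\nu\psi_\mu$ vanishes on every field $\mathcal D_M\epsilon$. On the mode (18) it equals $i(p_\mu\gamma_\nu-p_\nu\gamma_\mu)\rho$, because $U\gamma_\nu\rho=u_R\gamma_\nu\rho=0$. This expression determines $\rho$.

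Linearly independent profiles thus give independent modes. The four-dimensional theory contains infinitely many massless Weyl fermions.

#### 3.2.2 Case II: $B_L\equiv0$

Define $s(z)=\int_{-\infty}^z\chi^2d\bar z-\frac12$, which ranges over $(-\frac12,\frac12)$. In terms of $w=u_L/\chi^2$, the condition $B_L=0$ reads $dw/ds=w^2$. The solutions that are regular for all $z$ are

$$u_L=\frac{\tau\chi^2}{1-\tau s},\qquad-2\le\tau\le2 .\tag{21}$$

This derivation does not involve $u_R$. Together with $u_R\equiv0$, Eq. (21) makes the action gauge invariant for both chiralities of $\epsilon$.

We may now reach $\zeta=0$ by solving the ordinary differential equation $(Q-U)\epsilon=\zeta$. At fixed $p$, Eq. (4a) becomes

$$\gamma^{\lambda\nu}Q\psi_\nu=i\gamma^{\lambda\mu\nu}p_\mu\psi_\nu .$$

The map $\psi^\lambda\mapsto\gamma^{\lambda\nu}\psi_\nu$ has eigenvalues $3$ and $-1$, so it is invertible. We thus have a regular first-order system for sixteen functions of $z$, and the number of massless modes is finite.

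In a reflection-symmetric model $u_L$ is odd, which forces $\tau=0$. Then $U=0$, or equivalently

$$\mathcal M=0,\qquad\Omega=A+\mathrm{const},\qquad G'=W .\tag{22}$$

### 3.3 The complete KK spectrum for $U=0$

We now solve the model (22), without assuming any symmetry of $A$ or $W$. Write $\mathcal F_{MN}=\mathcal D_M\psi_N-\mathcal D_N\psi_M$. The Clifford algebra gives

$$\gamma^N\mathcal F_{NM}=E_M-\tfrac13\gamma_M\gamma^NE_N,$$

and the right-hand side is an invertible function of $E_M$. For $U=0$, Eqs. (4) are therefore equivalent to

$$(\hat\partial+Q)\psi_\mu=\partial_\mu(\gamma^\nu\psi_\nu+\zeta),\qquad\hat\partial\zeta=Q^\dagger\gamma^\nu\psi_\nu .\tag{23}$$

The curl of the first equation is $(\hat\partial+Q)\mathcal F_{\mu\nu}=0$, and $\mathcal F_{z\mu}=-\gamma_5\gamma^\nu\mathcal F_{\nu\mu}$. The gauge-invariant field strength thus obeys a Dirac equation and propagates within the metric light cone.

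Fix a spatial momentum $\kappa\neq0$ along $x^3$, so that $\hat\partial=\gamma^0\partial_t+i\kappa\gamma^3$. The components $\psi_a$ ($a=1,2$) are gauge invariant. We split them as

$$\theta=\gamma^a\psi_a,\qquad T_a=\psi_a-\tfrac12\gamma_a\theta .$$

The field $T_a$ carries helicities $\pm\frac32$, and $\theta$ carries helicities $\pm\frac12$.

The condition $\psi_3=0$ fixes the gauge uniquely. The $\mu=3$ component of Eq. (23) then gives $\gamma^\nu\psi_\nu+\zeta=0$. The $\mu=a$ components give

$$(\hat\partial+Q)T_a=0,\qquad(\hat\partial-Q^\dagger)\theta=0 .\tag{24}$$

The constraint (14) reads $i\kappa\gamma^3(\theta+\zeta)=Q^\dagger\theta$. The remaining components are therefore

$$\zeta=-\theta+\frac{\gamma^3Q^\dagger\theta}{i\kappa},\qquad\psi_0=\frac{\gamma^0\gamma^3Q^\dagger\theta}{i\kappa}.\tag{25}$$

Conversely, take any solution of Eqs. (24) and define $\zeta$ and $\psi_0$ by Eq. (25). Then $\gamma^\nu\psi_\nu+\zeta=0$ and $\hat\partial Q^\dagger\theta=QQ^\dagger\theta$. Since $\gamma^0\gamma^3$ anticommutes with $\hat\partial$, we get $(\hat\partial+Q)\psi_0=0$. Since $\{\hat\partial,\gamma^3\}=2i\kappa$, we get $(\hat\partial+Q^\dagger)\zeta=0$. All of Eqs. (23) hold, so Eqs. (24) describe every solution modulo gauge transformations.

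Now insert Eq. (25) into Eq. (13). The operator $\gamma^3Q^\dagger$ is symmetric, so the term proportional to $1/(i\kappa)$ has no real part. This leaves

$$N_{\boldsymbol\kappa}=\int dz\left(T_a^\dagger T_a+\tfrac32\,\theta^\dagger\theta\right).\tag{26}$$

The physical Hilbert space is thus the $L^2$ space of the two Dirac fields in Eq. (24). Squaring those equations gives the mass operators. They are $H_R$ for the right-handed part of $T_a$ and the left-handed part of $\theta$, and $H_L$ for the other two parts.

For $m>0$, the four helicities have equal multiplicity, as in the transverse, $\gamma$-traceless modes of Section 2.1. Those modes are never pure gauge, since $\psi_\mu=\partial_\mu\epsilon$ and $\partial^\mu\psi_\mu=0$ would imply $m=0$. They therefore account for the entire massive spectrum.

For $m=0$, the kernel of $H_R=(-\partial_z+W)(\partial_z+W)$ is spanned by $\chi$. The kernel of $H_L$ is trivial, because $1/\chi$ is not square integrable. This leaves the right-handed gravitino, contained in $T_a$, and one left-handed Weyl fermion, contained in $\theta$. A covariant representative of the latter is

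$$\psi_\mu=\gamma_\mu\beta_L(x)\chi(z),\qquad\zeta=-2\beta_L(x)\chi(z),\qquad\hat\partial\beta_L=0 .\tag{27}$$

It is the thick-brane counterpart of the fermionic partner of the radion in compact supergravity models [11]. We collect the results of this section.

> **Theorem.** Let $A$ be smooth and bounded above. Suppose that the action (2) localizes the gravitino as in Eq. (7) and is not instantaneous.
>
> (a) The model is ghost-free if and only if $u_R\equiv0$ and $u_L'+2Wu_L-u_L^2\ge0$.
>
> (b) It is viable if and only if $u_R\equiv0$ and $u_L$ is given by Eq. (21). Every other ghost-free model has infinitely many massless Weyl fermions.
>
> (c) The coupling (22) is viable and causal for every $A$ and every localizing $W$. It is the only viable coupling with reflection symmetry. Its complete spectrum consists of the massive spin-3/2 tower of Eq. (6), one right-handed massless gravitino, and one left-handed massless Weyl fermion.

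## 4 Localization of the gravitino field on $f(R)$-thick branes

We first apply the theorem to the action of Ref. [7], for which $G=\Omega=0$. Equations (3) and (9) become

$$u_{R,L}=e^A\left(\tfrac23\mathcal M\pm A_y\right),\qquad B_{R,L}=e^{2A}\left(\tfrac89\mathcal M^2-2A_y^2-A_{yy}\mp\tfrac23\mathcal M_y\right),\tag{28}$$

with the upper signs for $R$.

If $A$ and $\mathcal M$ are real analytic and Eq. (7) holds, this coupling cannot be instantaneous. To see this, suppose $B_LB_R$ vanishes on an interval. Then one factor vanishes everywhere. If $B_R\equiv0$, Step 2 gives $u_R\equiv0$, so $u_Lu_R\equiv0$. If $B_L\equiv0$, we compare Eq. (21) with $u_L=-[\ln(\chi^{2/3}e^A)]'$ and find

$$\chi^2\propto e^{-3A}(1-\tau s)^3 .$$

The right-hand side is bounded away from zero on a half-line, which contradicts Eq. (7).

The condition $u_R\equiv0$ means $\mathcal M=-\frac32A_y$, and then $B_L=-2e^{2A}A_{yy}$. We have just seen that $B_L\equiv0$ is impossible. This proves the following statement.

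> **Corollary 1.** On an analytic brane, an analytic Yukawa coupling that localizes a right-handed gravitino has a ghost unless
> $$\eta F=-\tfrac32A_y\qquad\text{and}\qquad A_{yy}\le0 .\tag{29}$$
> If Eq. (29) holds, there is no ghost, but there are infinitely many massless Weyl fermions.

The first relation in Eq. (29) is the gravitino mass familiar from supersymmetric branes [11]. Here it follows from positivity and localization alone. As a check, $A_y=-k$ and $\mathcal M=3k/2$ give $B=0$ and $u_R=0$ in Eq. (28), which is the known gauge invariance on $AdS_5$.

We can also settle the question about the derivative coupling. If $\Omega=0$, a viable model has $u_L=u_L-u_R=-2A'$. By Eq. (21), this function cannot change sign.

> **Corollary 2.** If the warp factor is not monotonic, no combination of the Yukawa and derivative couplings in Eq. (2) localizes the gravitino in a viable model. The vector coupling is necessary.

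We now turn to the three backgrounds considered in Ref. [7].

### 4.1 Pure geometric $f(R)$-thick branes

For the branes of Ref. [4], $A=-n\ln\cosh(ky)$ and

$$R=-8A_{yy}-20A_y^2=k^2\left[(8n+20n^2)\,\mathrm{sech}^2(ky)-20n^2\right].$$

A constant bulk mass gives no normalizable zero mode [7]. The viable coupling (22) can be written with the curvature alone:

$$\mathcal M=0,\qquad\Omega=\frac n2\ln\left(\frac R{k^2}+20n^2\right),\qquad G=-\sigma\Omega ,\tag{30}$$

where $\sigma>0$ is a constant. Then $\chi\propto e^{\sigma A}$ and

$$\int\chi^2dz\propto\int\mathrm{sech}^{n(2\sigma-1)}(ky)\,dy .$$

For every $n$, the gravitino is therefore localized if and only if $\sigma>\frac12$, and the model is then viable.

On any $f(R)$-brane with $f_R=df/dR>0$, one may instead take $G=-\frac32A-\frac12\ln f_R$. The operator $H_R$ then coincides with the operator for tensor perturbations [21]. With this choice the gravitino and the graviton have the same KK spectrum.

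### 4.2 $f(R)$-thick branes with $L=X-V(\phi)$

The sine-Gordon brane of Ref. [8] has

$$A=-b\ln\cosh(ky),\qquad\phi=\sqrt{6b}\,\arctan\tanh(ky/2).$$

With $a=\sqrt{2/(3b)}$, we have $\sin(a\phi)=\tanh(ky)$ and $\cos(a\phi)=\mathrm{sech}(ky)$. Reference [7] takes $\mathcal M=\eta\phi^\alpha$ with $\alpha$ a positive odd integer and $\eta>0$. The norm of the zero mode is $\int dy\,\exp\left(-A-2\int^y\mathcal M\right)$. It is finite exactly when

$$\eta>\frac{kb}2\left(\frac4{\pi\sqrt{6b}}\right)^\alpha .\tag{31}$$

For $\alpha=1$ this is the threshold of Ref. [7]. Equation (31) shows that there is also a nonzero threshold for $\alpha\ge3$.

Equation (29) would require $\mathcal M=\frac32bk\sin(a\phi)$, which is not a power of $\phi$. Every one of these Yukawa models that satisfies Eq. (31) therefore has a ghost.

These models also lose hyperbolicity. The functions $B_{L,R}$ are even, and Eq. (28) gives

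$$B_L(0)>0,\qquad B_L-B_R=\tfrac43e^{2A}\mathcal M_y>0\quad(y\ne0).\tag{32}$$

By Step 2, $B_R(y_1)<0$ for some $y_1>0$. If $B_L>0$ on $[0,y_1]$, then $B_R<0<B_L$ near $y_1$. Otherwise the same inequalities hold just before the first positive zero of $B_L$. On such an interval neither $u_L$ nor $u_R$ can vanish on a subinterval. Hence $c^2<0$ on an open set, by Eq. (12). For example, $\alpha=b=k=1$ and $\eta=10$, as used in Ref. [7], give $B_{R,L}(0)=1\mp10\sqrt{2/3}$. The defect then lies at the center of the brane.

The viable model with the same $W$ has $\mathcal M=0$ and

$$\Omega=b\ln\cos(a\phi),\qquad\frac{dG}{d\phi}=\frac{a\eta\,\phi^\alpha}{k\cos(a\phi)} .\tag{33}$$

Its spin-3/2 potentials are exactly those of Ref. [7]. The resonances of those potentials thus belong to a ghost-free theory once Eq. (33) replaces the Yukawa term.

### 4.3 $f(R)$-thick branes with $L=X_1+X_2-V(\phi,\xi)$

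The Bloch brane of Ref. [8] has $\tilde b>2d>0$ and

$$\phi=v\tanh(2dvy),\qquad\xi^2=\frac{\tilde b-2d}{d}(v^2-\phi^2),$$

$$A=\frac1{9d}\left[(\tilde b-3d)\phi^2+\tilde bv^2\ln\left(1-\frac{\phi^2}{v^2}\right)\right].\tag{34}$$

The localizing couplings of Ref. [7] are $\mathcal M=\eta\phi^p\xi^q$ with $p$ positive and odd, $q<0$ and $\eta>0$. Such an $\mathcal M$ is unbounded, whereas $A_y$ is bounded. Equation (29) fails, so all these models have a ghost. Since $A_{yy}(0)=-\frac83d^2v^4<0$, Eq. (32) holds here too, and again $c^2<0$ on an open set.

The viable model with the same $W$ has $\mathcal M=0$, $\Omega$ equal to the function of $\phi$ in Eq. (34), and

$$\frac{dG}{d\phi}=\frac{\eta\,\phi^p\xi^q}{2d(v^2-\phi^2)} .\tag{35}$$

It localizes the gravitino for all $\eta>0$ and $q<0$. Its spectrum is that of the potentials of Ref. [7], together with the Weyl fermion (27).

## 5 Discussion and conclusion

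We have studied the localization of the gravitino on flat thick branes while keeping all five components of the field. The Schrödinger-like equations depend only on $W$. Consistency depends on two further functions, $u_L$ and $u_R$, which those equations do not see.

Among couplings that are not instantaneous, a normalizable zero mode and a non-negative norm force $u_R$ to vanish. A finite massless spectrum then fixes $u_L$ up to one constant, which reflection symmetry sets to zero. No analytic Yukawa coupling meets both requirements. The coupling (22) meets them for every localizing $W$, including on the pure geometric $f(R)$-thick branes.

The result also gives a distinction between the gravitino and the Dirac field that does not depend on conventions. The chirality of either zero mode can be reversed by changing the sign of its coupling. In a viable symmetric model, however, the gravitino is always accompanied by one massless Weyl fermion with the same profile and the opposite chirality. A bulk Dirac field has no such companion.

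Our analysis treats a single Rarita-Schwinger field on a fixed background, as in Ref. [7]. The relation $\Omega=A+\mathrm{const}$ is a tuning to that background. We have not shown that the gauge symmetry survives when the metric and the scalars fluctuate, and we have not examined the stability of the backgrounds. Mixing with additional bulk spin-1/2 fields, as occurs in supergravity [12], lies outside the action (2). Extending the classification to such systems, and to de Sitter and anti-de Sitter branes, remains open.

## References

1. V. A. Rubakov and M. E. Shaposhnikov, Phys. Lett. B **125**, 136 (1983).
2. L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999).
3. O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D **62**, 046008 (2000); M. Gremm, Phys. Lett. B **478**, 434 (2000).
4. Y. Zhong and Y.-X. Liu, Eur. Phys. J. C **76**, 321 (2016).
5. B. Bajc and G. Gabadadze, Phys. Lett. B **474**, 282 (2000).
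6. Y.-Z. Du et al., arXiv:1511.03102.
7. X.-N. Zhou, Y.-Z. Du, H. Yu and Y.-X. Liu, Sci. China Phys. Mech. Astron. **61**, 110411 (2018), arXiv:1703.10805.
8. H. Yu, Y. Zhong, B.-M. Gu and Y.-X. Liu, Eur. Phys. J. C **76**, 195 (2016).
9. Y.-X. Liu, Z.-G. Xu, F.-W. Chen and S.-W. Wei, Phys. Rev. D **89**, 086001 (2014); for the curvature version, Y.-Y. Li et al., arXiv:1701.02429.
10. F. M. Belchior, R. V. Maluf, A. Yu. Petrov and P. J. Porfírio, Eur. Phys. J. C **84**, 1307 (2024), arXiv:2410.00743.
11. T. Gherghetta and A. Pomarol, arXiv:hep-ph/0012378; arXiv:hep-th/0203120.
12. M. Eto, N. Maru and N. Sakai, arXiv:hep-th/0307206.
13. K. Johnson and E. C. G. Sudarshan, Ann. Phys. **13**, 126 (1961).
14. G. Velo and D. Zwanziger, Phys. Rev. **186**, 1337 (1969).
15. S. Deser and A. Waldron, arXiv:hep-th/0112182; T.-P. Hack and M. Makedonski, arXiv:1106.6327; R. Rahman, arXiv:1111.3366.
16. R. Kallosh, L. Kofman, A. Linde and A. Van Proeyen, Phys. Rev. D **61**, 103503 (2000).
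17. A. Schenkel and C. F. Uhlemann, arXiv:1109.2951.
18. G. Alencar, R. S. Almeida, R. N. Costa Filho, T. M. Crispim and F. S. N. Lobo, arXiv:2601.05190.
19. E. Witten, Commun. Math. Phys. **80**, 381 (1981); J. M. Nester, Phys. Lett. A **83**, 241 (1981).
20. P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chap. XI.
21. Y. Zhong, Y.-X. Liu and K. Yang, Phys. Lett. B **699**, 398 (2011).
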